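# Local phases and ring coherence of trapped two dimensional lattice bosons at finite temperature

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the harmonically trapped two dimensional Bose-Hubbard model by rigorous methods, at arbitrary repulsion and any temperature $T>0$, in the thermodynamic limit at fixed characteristic density. We prove that the superfluid boundaries of the state diagram are exactly those of the local density approximation (LDA), when local phases are identified from the Green's function of the trapped gas itself. We then bound the coherence between two parts of a superfluid ring in terms of the electrical resistance of an annulus whose conductivity is a renormalized local stiffness. The bound passes from a 2D power law to a 1D exponential. The Mott core and the normal tail do not enter it. It is scale invariant, so the one dimensional loss of coherence found in quantum Monte Carlo simulations of narrow rings persists when the width of the ring diverges.

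## I. Introduction

Ultracold atoms in optical lattices realize the Bose-Hubbard model in a trap, where superfluid (SF), Mott insulating (MI) and normal (N) regions coexist. Quantum Monte Carlo (QMC) simulations have described this shell structure and organized it into a state diagram [1,2]. Mahmud *et al.* [3] obtained the diagram in two dimensions at finite temperature, on lattices of up to $64\times64$ sites. They labeled the SF regions by the superfluid density of the homogeneous gas. They also found that correlations along a SF ring fall below those of the homogeneous gas and resemble those of a much colder chain. This left open whether the LDA labels are correct, what sets the decay along a ring, and whether that decay survives in a large trap.

Later work tested the LDA by trap-size scaling [4] and by strong coupling expansions [5]. Phase fluctuations in elongated and annular condensates are understood within harmonic theories [6]. Rigorous results for the Bose-Hubbard model include clustering at high temperature [7] and the absence of condensation in the homogeneous 2D system [8].

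The closest rigorous tools are the following two. The complex rotation method [9,10] bounds correlations through the resistance of a network of bare couplings [11]. In a trap it treats the Mott core as a conductor, which short-circuits the ring. Very recently, Heeney, Lis, Ryan and Ueltschi [12] proved the Simon-Lieb inequality [13] for dimers and hard-core bosons. They deduced a dichotomy between exponential and slow decay in the homogeneous system. We know of no earlier rigorous treatment of the trapped phases or of the rings.

The aim of this paper is to address the three questions left by Ref. [3]. We show that the trapped gas has the same local phase as the homogeneous gas at the local chemical potential (Theorem 1). Our main result (Theorem 2) bounds the normalized coherence $\mathcal V$ between two parts of a ring. For sectors separated by an angle $\varphi$ it gives, in the thermodynamic limit,

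$$
\mathcal V\le C\Big(1+\frac{T\varphi}{K}\Big)e^{-T\varphi/2K},\qquad K=\int_{\rm ring}D\,\frac{dr}{r}. \tag{1}
$$

Here $C$ is a numerical constant and $D$ is a variational stiffness of the homogeneous gas.

Section II introduces the model and the inequalities we use. Section III treats the homogeneous system, and Sec. IV the state diagram. Section V concerns the rings, and Sec. VI summarizes the results and their limitations.

## II. Model and methods

### A. Model and observables

We work in the grand canonical ensemble, with $\beta=1/T$, $t,U>0$ and

$$
H=-t\sum_{\langle i,j\rangle}(a_i^\dagger a_j+a_j^\dagger a_i)+\sum_i\Big[\frac U2n_i(n_i-1)-\mu_in_i\Big]. \tag{2}
$$

A *system* is a finite subset of the square lattice, or a periodic lattice, with arbitrary $\mu_i$. The *trap* has

$$
\mu_i=\mu-V_Tr_i^2=\mu-t\,|\mathbf r_i/\xi|^2,\qquad \xi=\sqrt{t/V_T},
$$

on any finite set that contains the disc of radius $\xi^2$. The thermodynamic limit is $\xi\to\infty$ at fixed $t,U,T,\mu$. The letters $C,c$ denote positive constants independent of $\xi$ and of the system size. They may depend on $t,U,T$ and on an upper bound for the $\mu_i$.

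For $0\le\tau\le\beta$ define

$$
\mathcal G(i,j;\tau)=Z^{-1}\,{\rm Tr}\,\big(e^{-(\beta-\tau)H}a_ie^{-\tau H}a_j^\dagger\big),\qquad G=\int_0^\beta\mathcal G\,d\tau,\qquad \hat G=\max_\tau\mathcal G .
$$

These functions are nonnegative and symmetric in $i,j$. The Green's function is $g(i,j)=\langle a_i^\dagger a_j\rangle=\mathcal G(i,j;\beta)$.

A *mode* is an operator $b=\sum_if_ia_i$ with $f_i\ge0$ and $\sum_if_i^2=1$. We write $B_\ell(i)$ for the square of side $2\ell+1$ centered at $i$. For a set $B$, we write $\partial B$ for the ordered pairs $(u,v)$ of lattice neighbors with exactly one member in $B$.

### B. Elementary bounds

**Lemma 1.** *Replace the hopping in Eq. (2) by $\sum_Yh_Y$, where $h_Y$ is Hermitian, conserves particle number and acts on a set $Y$ of at most $c_0$ sites. Suppose that each site lies in at most $c_0$ sets and that $\pm h_Y\le c_0(1+\sum_{i\in Y}n_i)$. Then $\langle n_i\rangle\le C$, where $C$ also depends on $c_0$.*

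*Proof.* Let $m=\langle n_i\rangle$ be the largest density. The Gibbs state minimizes the free energy. Compare it with the state that is empty at $i$ and has the same reduced density matrix elsewhere. By subadditivity of entropy,

$$
\big\langle\tfrac U2n_i(n_i-1)-\mu_in_i\big\rangle-TS_i\le C(1+m).
$$

The single-site entropy obeys $S_i\le1+m$. Jensen's inequality then gives $\frac U2m(m-1)\le C(1+m)$. ∎

For a mode $b$, the function $\langle b(\tau)b^\dagger\rangle$ is convex in $\tau$, so

$$
\langle b(\tau)b^\dagger\rangle\le\langle b^\dagger b\rangle+1. \tag{3}
$$

With the Schwarz inequality and Lemma 1, this gives $\hat G\le C$.

Next change $\mu_i$ to $\mu_i+\delta_i$, with $\Delta=\sum_i|\delta_i|\le1$. The new correlation function satisfies

$$
\mathcal G'\le C^{\Delta}\,\mathcal G^{1-\Delta},\qquad |\mathcal G'-\mathcal G|\le C\Delta. \tag{4}
$$

To see this, use the potentials $\mu_i+s\delta_i$. World-line weights are positive, so $\ln(Z\mathcal G)$ is convex in $s$. Interpolate to $s=1$ from $s=0$ and $s=1/\Delta$. On this interval $\mathcal G\le C$ and $|\partial_s\ln Z|\le C\Delta$, which gives the first inequality. The second follows from $C^\Delta\mathcal G^{1-\Delta}\le\mathcal G+C\Delta$ and from exchanging the two systems.

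### C. Correlation inequalities

**Lemma 2.** *(a) Let systems 1 and 2 both contain $B$ and coincide there. For $i\in B$,*

$$
\mathcal G_1(i,j;\tau)\le \mathbf 1_{j\in B}\,\mathcal G_2(i,j;\tau)+t\sum_{(u,v)\in\partial B}G_2(i,u)\,\hat G_1(v,j). \tag{5}
$$

*Terms that refer to absent sites are zero.*

*(b) In any system, every mode satisfies $\langle b^{\dagger k}b^k\rangle\le k!\,\langle b^\dagger b\rangle^k$.*

Part (a) is a soft-core version of the inequality of Ref. [12], and uses the same switching of dimers. Part (b) is an analog of Newman's Gaussian inequality [14]. We reach finite $U$ by replicating each site, in the spirit of Ref. [15].

*Proof.* Divide $\beta$ into steps of length $\epsilon$, and let $M=\lceil1/(U\epsilon)\rceil$. Place $M$ nodes over every site in every time slice. Connect each node over $i$ to each node over $j$ in the next slice by an arrow of weight $W_{ij}/M$. Here $W_{ii}=e^{\epsilon\mu_i}$, $W_{ij}=\epsilon t$ for neighbors, and $W_{ij}=0$ otherwise.

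Consider collections of node-disjoint directed cycles. Summing over the nodes available to $n$ particles at one site gives the factor

$$
p(n)=M^{-n}M(M-1)\cdots(M-n+1).
$$

The partition function is therefore ${\rm Tr}\,(\Pi\Gamma)^{\beta/\epsilon}$, where $\Pi=\prod_ip(n_i)$ and $\Gamma=W^{\otimes N}$ on $N$ bosons.

To insert $a_i$, add a sink that receives arrows of weight 1 from the nodes over $i$ in one slice. To insert $a_j^\dagger$, add a source that sends arrows of weight $1/M$ to the nodes over $j$. For a mode, multiply these weights by $f$.

At fixed $N$ we have $\Pi\Gamma=1-\epsilon H+O(\epsilon^2)$. Since $p(n)\le e^{-n(n-1)/2M}$, we also have $\|\Pi\Gamma\|\le e^{\epsilon(CN-cN^2/|\Lambda|)}$ on a lattice $\Lambda$. Hence the discrete correlation functions are bounded uniformly in $\epsilon$ and converge to those of $H$.

Now split each node into an in-vertex and an out-vertex, joined by an edge of weight 1 that represents an empty node. Arrows join out-vertices to in-vertices. Sinks count as in-vertices and sources as out-vertices. Configurations become perfect matchings of a bipartite graph.

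Superpose a matching $m_1$ with insertions and a matching $m_2$ without. The alternating path that starts at a given sink begins and ends with edges of $m_1$. It has odd length, so it ends at a source. Exchanging its edges between $m_1$ and $m_2$ moves this sink and source to $m_2$. The exchange is injective and preserves the product of the weights. With $k$ sinks and $k$ sources it gives

$$
\langle b^{\dagger k}b^k\rangle\le k\,\langle b^\dagger b\rangle\,\langle b^{\dagger(k-1)}b^{k-1}\rangle,
$$

which proves (b).

For (a), take $m_1$ in system 1, with a sink at $i$ and a source at $j$, and take $m_2$ in system 2. If the path stays over $B$, the exchange gives the first term of Eq. (5).

Otherwise, consider the first edge on which the path leaves $B$. It has weight $\epsilon t/M$. Replace it by a new sink and a new source, which leaves a factor $\epsilon t$, and exchange the part of the path before the cut. If the edge belonged to $m_1$, the new source is inside $B$ and the new sink is outside. If it belonged to $m_2$, the reverse holds. In both cases $m_2$ ends up with the old sink and the new source, at some site $u$. Likewise $m_1$ has the old source and the new sink, at a site $v$ with $(u,v)\in\partial B$.

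Given $(u,v)$ and the time of the cut, this operation can be undone. The exchanged edges lie over $B$, so they have equal weights in the two systems. Summing over the cut and letting $\epsilon\to0$ gives the second term. ∎

## III. Homogeneous systems at finite temperature

Let $\chi_L(\nu)=\sum_jG(0,j)$ on the periodic $L\times L$ lattice with $\mu_i=\nu$. We define

$$
\mathcal N=\{\nu:\ \liminf_{L\to\infty}\chi_L(\nu)<\infty\},\qquad \mathcal S=\mathbb R\setminus\mathcal N .
$$

The set $\mathcal N$ comprises the N and MI regimes, which differ only by a crossover at $T>0$. The set $\mathcal S$ is the superfluid, including its transition points.

The finite-size criterion of Refs. [12,13] takes the following form. In any system containing $B_\ell(i)$, put

$$
\Phi_\ell(i)=t\sum_{(u,v)\in\partial B_\ell(i)}G(i,u).
$$

**Lemma 3.** *We have $\nu\in\mathcal N$ if and only if $\Phi_\ell(i)<1$ for some $\ell$ and some system with chemical potential $\nu$ on $B_\ell(i)$. In that case there are $\delta,c,C>0$ such that every system with $|\mu_k-\nu|\le\delta$ on a square $B_R(i)$ satisfies*

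$$
\hat G(i,j)\le Ce^{-cR}\qquad\text{for } j\notin B_R(i). \tag{6}
$$

*In particular, $\mathcal N$ is open.*

*Proof.* On the periodic lattice, $\sum_{\ell<L/2-1}\Phi_\ell\le4t\chi_L$. Thus $\nu\in\mathcal N$ implies $\Phi_\ell<1$ for some $\ell$ and $L$.

Conversely, suppose $\Phi_\ell<1$ in some system. By Eq. (4), $\Phi_\ell\le q<1$ persists when its potentials on $B_\ell$ are changed by at most a small $\delta$. Use translates of this system, with matching potentials, as system 2 in Eq. (5). Each application gains a factor $q$ and moves the first argument by at most $\ell+1$. After $\lfloor R/(\ell+1)\rfloor$ applications, the bound $\hat G\le C$ gives Eq. (6). On periodic lattices, Eq. (6) bounds $\chi_L$ at all chemical potentials within $\delta$ of $\nu$. ∎

The case of an isolated site shows that the hypotheses used below hold for the parameters of Ref. [3]. There $\Phi_0/4t$ is the thermal average of

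$$
\frac{n+1}{Un-\nu}-\frac{n}{U(n-1)-\nu}=-\frac{U+\nu}{(Un-\nu)\,[U(n-1)-\nu]} .
$$

This is at most $1/|\nu|$ for $\nu<0$, and at most $2/(U-\nu)+1/\nu$ for $0<\nu<U$. At $t/U=0.025$, therefore, $\mathcal N$ contains both $\nu<-0.1U$ and $0.14U\le\nu\le0.76U$, at every temperature.

## IV. State diagram at finite temperature

### A. Characteristic density

Let $P(\nu)$ be the homogeneous pressure and $N_b$ the mean number of trapped atoms. The characteristic density [2] obeys

$$
\tilde\rho=N_b/\xi^2\ \longrightarrow\ \pi P(\mu)/t. \tag{7}
$$

This relation is familiar within the LDA [16], and a standard argument proves it. By Lemma 1, removing a bond changes $T\ln Z$ by at most $C$. Cut the disc $\mu_i\ge-E$ into $\ell\times\ell$ squares and make the potential constant in each. The total error is $O(\xi^2/\ell+\ell\xi)$. The hopping term is at least $-4tN$, so the exterior contributes at most $C\xi^2e^{-\beta E}$ for large $E$. Letting $\xi$, $\ell$ and $E$ diverge in turn gives

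$$
\xi^{-2}\,T\ln Z\to\frac\pi t\int_{-\infty}^{\mu}P(\nu)\,d\nu .
$$

The left side is convex in $\mu$ and the limit is differentiable. Hence the derivatives converge, which is Eq. (7).

If $P_0$ is the single-site pressure, the variational principle gives $P_0(\nu)\le P(\nu)\le P_0(\nu+4t)$. Thus $P$ is positive, convex and vanishes at $-\infty$. It is therefore strictly increasing, and $\tilde\rho$ determines $\mu$. The same bounds give $\mu\ge c\sqrt{\tilde\rho}$ at large $\tilde\rho$.

For $t,T\ll U$ they also give $P(nU)\simeq Un(n+1)/2$. The lines in the $(U/t,\tilde\rho)$ plane on which the central density starts to exceed $n$ therefore have slopes $\pi,3\pi,6\pi,\dots$. The first agrees with Ref. [3]. The next two correct the values $5\pi$ and $9\pi$ quoted there.

### B. Local phases

**Theorem 1.** *(a) Let $\mu_i$ lie in a fixed compact subset of $\mathcal N$. For large $\xi$ and all $j$, the trap satisfies*

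$$
\hat G(i,j)\le Ce^{-c\min(|i-j|,\,\xi)}, \tag{8}
$$

$$
|g(i,j)-g_{\rm hom}(i,j;\mu_i)|\le C\,\xi^{-1}\ln^3\xi, \tag{9}
$$

*where $g_{\rm hom}$ is the infinite-volume homogeneous Green's function.*

*(b) Let $\mu_i=\nu+O(1/\xi)$ with $\nu\in\mathcal S$. Fix $0<\alpha<1/3$ and put $\ell=\lfloor\xi^\alpha\rfloor$. For large $\xi$, the uniform mode $b$ on $B_{2\ell}(i)$ has*

$$
\langle b^\dagger b\rangle\ge\frac{T\ell}{32\,t}-1. \tag{10}
$$

*Proof.* (a) The potential has slope $O(1/\xi)$ within distance $\xi$ of $i$. Thus Eq. (8) follows from Lemma 3 and compactness.

Now take $B=B_R(i)$, with $R$ a large multiple of $\ln\xi$. Apply Eq. (5) to the trap and the isolated square $B$, in both orders. By Eq. (6), their values of $g(i,j)$ differ by at most $CRe^{-cR}$ for $j\in B$. The same comparison holds for a homogeneous periodic lattice and any $R$, which also shows that $g_{\rm hom}$ exists. The trapped and homogeneous isolated squares differ by $\Delta\le CR^3/\xi$, so Eq. (4) gives Eq. (9). For $j\notin B$, both terms in Eq. (9) are at most $Ce^{-cR}$.

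(b) Take $k\in B_\ell(i)$ and $0\le r<\ell$. Set the potential equal to $\nu$ on $B_r(k)$, which is a change of size $\Delta\le C\ell^3/\xi$. Because $\nu\in\mathcal S$, Lemma 3 shows that the modified system has $\Phi_r(k)\ge1$. Equation (4) and Hölder's inequality then give, for the original trap,

$$
1\le(C\ell)^{\Delta}\,\Phi_r(k)^{1-\Delta}.
$$

Since $\Delta\ln\ell\to0$, we have $\Phi_r(k)\ge1/2$ for large $\xi$. Summing over $r$ gives $\sum_{u\in B_\ell(k)}G(k,u)\ge\ell/8t$. The square $B_\ell(i)$ contains at least a quarter of the sites of $B_{2\ell}(i)$. Hence $\int_0^\beta\langle b(\tau)b^\dagger\rangle\,d\tau\ge\ell/32t$, and Eq. (3) completes the proof. ∎

By Eq. (8), the occupation in Eq. (10) stays bounded when $\nu\in\mathcal N$. It therefore distinguishes the local phases inside the trap, without reference to a local superfluid density. The SF regions are exactly the discs and rings where $\mu-V_Tr^2\in\mathcal S$. The superfluid boundaries of the state diagram lie at $\tilde\rho=\pi P(\nu_c)/t$, with $\nu_c$ on the boundary of $\mathcal S$. Thus the LDA assignment, which Ref. [3] regarded as giving only upper limits, becomes exact in a large trap.

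## V. Correlation function in a superfluid ring

### A. Local stiffness and coherence bound

We first define the stiffness. Let $H_L$ be the Hamiltonian of an open $L\times L$ square at chemical potential $\nu$, tiled by $\ell\times\ell$ cells. A *dressing* is a choice of $\ell$ together with a pair $\mathbf F=(F_x,F_y)$ of Hermitian, number conserving, finite rank operators on the interior sites of a cell.

For a unit vector $\mathbf e$, let $X=\sum_i(\mathbf e\cdot\mathbf r_i)n_i$, and let $F$ be the sum of the translates of $\mathbf e\cdot\mathbf F$ over all cells. Put

$$
Q_{\mathbf e}=[X,[H_L,X]]+2[F,[H_L,X]]+[F,[H_L,F]],
$$

$$
D(\nu)=\inf_{\mathbf F,\ 0<s\le1}\ \limsup_{L\to\infty}\ \max_{\mathbf e}\ \frac{T}{sL^2}\ln\frac{{\rm Tr}\,e^{-\beta(H_L-sQ_{\mathbf e})}}{{\rm Tr}\,e^{-\beta H_L}} . \tag{11}
$$

In words, $D$ is the thermal average of $Q_{\mathbf e}$ per site, minimized over dressings. The small field $s$ covers the possibility of phase coexistence. The construction is analogous to Leggett's bound on the superfluid fraction and to the variational formula for diffusion in lattice gases [17].

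The choice $\mathbf F=0$ bounds $D$ by the magnitude of the kinetic energy per bond. We also have $D\ge0$, because the quotient in Eq. (11) is at least $\langle Q_{\mathbf e}\rangle/L^2$ and $\langle Q_{\mathbf e}\rangle=\langle[X+F,[H_L,X+F]]\rangle\ge0$. By Lemma 1, the quotient is locally Lipschitz in $\nu$, uniformly in $L$ and $\mathbf e$. Hence $D$ is upper semicontinuous.

Let $I=[\nu_1,\nu_2]$ with $\nu_2<\mu$. Suppose that $\mathcal N$ has points arbitrarily close below $\nu_1$ and above $\nu_2$. Every connected component of $\mathcal S$ below $\mu$ qualifies. In the scaled coordinate $\mathbf z=\mathbf r/\xi$, the *ring* is

$$
\Omega=\{\mathbf z:\ \mu-t|\mathbf z|^2\in I\},
$$

and we write $D(\mathbf z)$ for $D(\mu-t|\mathbf z|^2)$.

Choose two closed sectors of $\Omega$. Going counterclockwise from the first, they are separated by gaps of angle $\varphi_1>0$ and $\varphi_2>0$. In each sector choose a compact connected *patch*. For modes $b_1,b_2$ supported in the two patches, with $N_a=\langle b_a^\dagger b_a\rangle$, define

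$$
\mathcal V=\frac{\langle b_1^\dagger b_2\rangle}{\sqrt{(N_1+1)(N_2+1)}} .
$$

For highly occupied modes this is the degree of coherence measured by interference. The normalization removes the overall factor by which short wavelength fluctuations reduce $g$.

Let $\gamma_k$ be a path from patch 1 to patch 2 through the first gap, with $k$ additional counterclockwise turns. Its resistance is

$$
R_k=\sup_{\mathbf A}\ \frac{\big(\int_{\gamma_k}\mathbf A\cdot d\mathbf z\big)^2}{\int_\Omega D\,|\mathbf A|^2\,d^2z}. \tag{12}
$$

The supremum runs over smooth curl-free fields on a neighborhood of $\Omega$ that vanish near the patches. This is Dirichlet's principle for a sheet of conductivity $D$, with the patches as electrodes.

**Theorem 2.** *Let $\Theta=\sum_{k\in\mathbb Z}e^{-TR_k/2}$. If $\Theta<1$, then in the full trapped system*

$$
\limsup_{\xi\to\infty}\ \sup_{b_1,b_2}\mathcal V\ \le\ \Theta\,\big[5+4\ln(1/\Theta)\big]. \tag{13}
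$$

*The right side is read as zero if $\Theta=0$.*

We discuss the consequences first, and give the proof in Secs. V C and V D.

### B. The 2D to 1D crossover

Define the conductance of the ring by

$$
K=\int_{\rm ring}D\,\frac{dr}r=\int_I\frac{D(\nu)\,d\nu}{2(\mu-\nu)} .
$$

A potential that rises by one, linearly in the angle, across a gap $\varphi_a$ has energy $\int D|\mathbf A|^2=K/\varphi_a$.

Suppose also that the patches lie in discs of radius $\varrho$, and that the concentric discs of radius $w\ge\varrho$ lie in the sectors. Let $D\le D_*$ on these discs. A logarithmic potential that rises by one between the two radii has energy at most $2\pi D_*/\ln(w/\varrho)$.

These fields have disjoint supports and can be smoothed at arbitrarily small cost. Optimizing their amplitudes in Eq. (12) adds their resistances, so

$$
\Theta\le\Big(\frac\varrho w\Big)^{T/2\pi D_*}\sum_{k\in\mathbb Z}\exp\Big\{-\frac{T}{2K}\big[(k+1)^2\varphi_1+k^2\varphi_2\big]\Big\}. \tag{14}
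$$

For general patches, Eq. (14) holds without the first factor. With $\varphi=\min(\varphi_1,\varphi_2)$, the sum is at most $2e^{-T\varphi/2K}/(1-e^{-2T\varphi/K})$. Since $\mathcal V\le1$ and the right side of Eq. (13) increases with $\Theta$, this proves Eq. (1).

We draw three conclusions.

(A) The first factor in Eq. (14) is a 2D power law, which operates up to the width of the ring. The second is a 1D exponential. At arc distance $d$ on a thin ring, the leading term is $\exp[-Td/(2\int D\,dr)]$. This is the harmonic-theory decay of a chain of stiffness $D_1$ at the temperature

$$
T_{\rm eff}=T\,D_1\Big/\!\int D\,dr ,
$$

with $r$ in lattice units. It suggests that the low effective temperature seen in Ref. [3] is essentially $T$ divided by the width of the ring.

(B) The conductance $K$ does not depend on $\xi$. For a given interval $I$ it is $O(\tilde\rho^{-1/2})$, by Sec. IV A. At large $\tilde\rho$, the coherence across a fixed angle is thus at most $Ce^{-c\sqrt{\tilde\rho}}$ in the thermodynamic limit, with $C,c$ independent of $\tilde\rho$.

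To compare with the LDA, suppose that $g_{\rm hom}$ at some $\nu$ inside $I$ is comparable to $|i-j|^{-\eta}$ with $\eta<1$, as in Berezinskii-Kosterlitz-Thouless theory. Suppose the trapped $g$ agreed with it to within a factor $C_0$ along the circle $\mu_i\simeq\nu$. Uniform modes on two opposite quarter circles would then have $\mathcal V\ge c/C_0^2$. Equation (1) forces $C_0$ to grow at least exponentially in $\sqrt{\tilde\rho}$. This failure of the LDA is therefore not a finite-size effect.

(C) The stiffness obeys $D\ge2t\rho_s$, where $\rho_s$ is the winding number superfluid density, as shown after Lemma 4. Harmonic theory gives the decay rates in Eq. (14) with $2t\rho_s$ in place of $D$. Formally, choosing $X+F$ to be a long time average of $X$ turns Eq. (11) into the Drude weight [18], which should equal $2t\rho_s$ in a nonintegrable lattice gas. We therefore expect the rates to be optimal. This expectation is heuristic and is not used in the proofs.

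### C. Cost of a slow twist

Let $\Omega'$ be a closed annulus, and consider the isolated system formed by the sites with $\mathbf r_i/\xi\in\Omega'$. For a vector field $\mathbf A$, let $H(\mathbf A)$ be its Hamiltonian with each term $a_v^\dagger a_u$ multiplied by $e^{A_{uv}}$. Here $A_{uv}$ is the line integral of $\mathbf A$ from $\mathbf r_u/\xi$ to $\mathbf r_v/\xi$.

Fix a smooth real curl-free field $\boldsymbol\vartheta$ with unit circulation, supported in the angular range of the second gap. For real $y$, the field $iy\boldsymbol\vartheta$ represents a magnetic flux through the hole.

**Lemma 4.** *Let $\mathbf A$ be smooth and real, and vanish near the patches. Uniformly in real $y$ and in bounded, number conserving operators $O$ on the patches,*

$$
\big|{\rm Tr}\,Oe^{-\beta H(\mathbf A+iy\boldsymbol\vartheta)}\big|\le\|O\|\,Z\exp\Big[\frac\beta2\int_{\Omega'}D|\mathbf A|^2d^2z+o(1)\Big] \tag{15}
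$$

*as $\xi\to\infty$, where $Z$ is the untwisted partition function.*

*Proof.* Choose a continuous function $\sigma(\nu)>D(\nu)$. By compactness and the Lipschitz property, there are finitely many pairs $(\mathbf F,s)$ with the following property. For every large common multiple $L$ of their cell sizes, and every $\nu$ that occurs in $\Omega'$, one of the pairs makes the quotient in Eq. (11) at most $\sigma(\nu)$ for all $\mathbf e$. Constants below may depend on these pairs and on $\mathbf A$, but not on $L$ or $y$.

Tile the lattice by $L\times L$ squares. For each square $S$ inside the annulus, let $\nu_S$ and $\mathbf A_S$ be the values of the chemical potential and of $\mathbf A/\xi$ at its center. In $S$ we use a gauge in which the flux is absent. Let $\mathcal F$ be the sum of $\mathbf A_S\cdot\mathbf F$ over all cells of these squares, using the dressing that belongs to $\nu_S$. For large $\xi$, $\mathcal F$ commutes with $O$.

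Write

$$
e^{\mathcal F}H(\mathbf A+iy\boldsymbol\vartheta)e^{-\mathcal F}=H'+iH'',\qquad H'=H(iy\boldsymbol\vartheta)-\mathcal Q,
$$

with $H'$ and $H''$ Hermitian. In each particle number sector, the Trotter formula and Hölder's inequality give $\|e^{-\beta(H'+iH'')}\|_1\le{\rm Tr}\,e^{-\beta H'}$. Positivity of the world-line weights gives ${\rm Tr}\,e^{-\beta H(iy\boldsymbol\vartheta)}\le Z$. By the Peierls-Bogoliubov inequality, the left side of Eq. (15) is therefore at most

$$
\|O\|\,Z\,e^{\beta\langle\mathcal Q\rangle'}, \tag{16}
$$

where the prime denotes the Gibbs state of $H'$.

We expand $\mathcal Q$ cell by cell. The dressings of different cells commute, and they do not affect the bonds between cells. All terms of first order in $\mathbf A$ are anti-Hermitian. Hence $\mathcal Q$ is a sum of local terms, each bounded by $C\xi^{-2}$ times one plus the local particle number. The interaction contributes only bounded terms, since $\mathbf F$ has finite rank. Lemma 1 thus applies to $H'$.

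Inside $S$, the twists differ from those of the constant field $\mathbf A_S$ by $O(L/\xi^2)$, and the potentials differ from $\nu_S$ by $O(L/\xi)$. The part of $\mathcal Q$ in $S$ is therefore $\frac12|\mathbf A_S|^2Q_{\mathbf e}$, with $\mathbf e$ along $\mathbf A_S$, up to an error of expectation $O(L/\xi^3)$ per site. There are $O(\xi^2/L+L\xi)$ bonds outside the squares. Consequently

$$
\langle\mathcal Q\rangle'\le\frac12\sum_S|\mathbf A_S|^2\langle Q_{\mathbf e}\rangle'_S+\frac CL+\frac{CL}\xi . \tag{17}
$$

It remains to bound $\langle Q_{\mathbf e}\rangle'_S$. Let $\omega$ be the reduced state on $S$, and let $\omega_0$ be the Gibbs state of $H_L$ at $\nu_S$. Write $\mathsf f(\omega)={\rm Tr}\,\omega H_L+T\,{\rm Tr}\,\omega\ln\omega$.

As a trial state for $H'$, take the product of $\omega_0$ with the reduced state outside $S$. Subadditivity of entropy and Lemma 1 give

$$
\mathsf f(\omega)-\mathsf f(\omega_0)\le C\,(L+L^3/\xi).
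$$

The first term comes from the boundary bonds. The second covers the variation of the potential and the terms of $\mathcal Q$. On the other hand, the variational principle for $H_L-sQ_{\mathbf e}$ gives

$$
\mathsf f(\omega)-s\langle Q_{\mathbf e}\rangle'_S\ge\mathsf f(\omega_0)-sL^2\sigma(\nu_S).
$$

For $\xi\ge L^2$ it follows that $\langle Q_{\mathbf e}\rangle'_S\le L^2[\sigma(\nu_S)+C/L]$. Equation (17) becomes a Riemann sum, and

$$
\limsup_{\xi\to\infty}\ \sup_y\,\langle\mathcal Q\rangle'\le\frac12\int_{\Omega'}\sigma|\mathbf A|^2d^2z+\frac CL .
$$

Finally let $L\to\infty$ and then let $\sigma$ decrease to $D$, which is possible by upper semicontinuity. ∎

The same proof applies to a homogeneous periodic lattice of side $\xi$, with $O=1$ and a constant field of size $a$ along one axis. If $\mathcal W$ is the winding number along that axis, it gives $\limsup\langle\cosh a\mathcal W\rangle\le e^{\beta Da^2/2}$. Letting $a\to0$ yields $2t\rho_s=\limsup T\langle\mathcal W^2\rangle\le D$, as stated in (C).

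### D. Proof of Theorem 2

*Removing the core and the tail.* Choose $\nu_-<\nu_1$ and $\nu_+\in(\nu_2,\mu)$ in $\mathcal N$. Let $\Omega'$ be the annulus that belongs to $[\nu_-,\nu_+]$, and let $B$ be its set of sites.

The sites of $\partial B$ have chemical potentials in a compact subset of $\mathcal N$, and lie at distance at least $c\xi$ from the patches. By Eq. (8), their correlations in the trap with any site of a patch are at most $Ce^{-c\xi}$. Apply Eq. (5) to the trap and the isolated annulus, in both orders. Every boundary term contains one such factor. For $i,j$ in the patches we obtain

$$
|g(i,j)-g_B(i,j)|\le C\xi e^{-c\xi}.
$$

The patches contain $O(\xi^2)$ sites, so $\mathcal V$ changes by $o(1)$, uniformly in the modes. From now on we work in the isolated annulus.

*Separating the winding sectors.* Let $O$ be a bounded operator on the patches that adds one particle to patch 1 and removes one from patch 2. Consider the entire function

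$$
h(\zeta)=Z^{-1}\,{\rm Tr}\,Oe^{-\beta H(\zeta\boldsymbol\vartheta)} .
$$

A gauge transformation that is trivial on the patches concentrates $\boldsymbol\vartheta$ on a radial cut, where its bond values are integers. Hence $h$ has period $2\pi i$, and

$$
h(\zeta)=\sum_kh_ke^{k\zeta},\qquad\langle O\rangle=\sum_kh_k .
$$

A curl-free field on $\Omega'$ that vanishes near the patches has the form $\mathbf A=\nabla\theta+x\boldsymbol\vartheta$, where $\theta$ takes constant values $\theta_1,\theta_2$ on the patches. Conjugation by $\exp\sum_i\theta(\mathbf r_i/\xi)n_i$ gives

$$
Z^{-1}\,{\rm Tr}\,Oe^{-\beta H(\mathbf A+iy\boldsymbol\vartheta)}=e^{\theta_2-\theta_1}\,h(x+iy).
$$

Moreover $\int_{\gamma_k}\mathbf A\cdot d\mathbf z=\theta_2-\theta_1+kx$. Taking the $k$th Fourier coefficient in $y$ and using Lemma 4, we find

$$
|h_k|\le\|O\|\exp\Big[-\int_{\gamma_k}\mathbf A\cdot d\mathbf z+\frac\beta2\int_{\Omega'}D|\mathbf A|^2d^2z+o(1)\Big]. \tag{18}
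$$

The choices $\mathbf A=\pm\boldsymbol\vartheta$ give $|h_k|\le C\|O\|e^{-|k|}$ for all $k$ at once. We may therefore take limits term by term and optimize $\mathbf A$ separately for each $k$. Uniformly in $O$,

$$
|\langle O\rangle|\le\|O\|\,[\Theta'+o(1)], \tag{19}
$$

where $\Theta'$ is defined like $\Theta$, with $\Omega'$ in place of $\Omega$. Every field admitted in Eq. (12) is admissible for $\Omega'$ close enough to $\Omega$, and $D$ is bounded. By dominated convergence, $\Theta'\to\Theta$ as $\Omega'$ shrinks to $\Omega$.

*Truncating the modes.* To apply Eq. (19) we must replace each $b_a$ by an operator of norm comparable to $\sqrt{N_a+1}$. Let $\hat n=b^\dagger b$ and $N=\langle\hat n\rangle$. With $u=1/2N$, Lemma 2(b) gives

$$
\big\langle\hat n(1+u)^{\hat n-1}\big\rangle=\sum_{k\ge0}\frac{u^k}{k!}\big\langle b^{\dagger(k+1)}b^{k+1}\big\rangle\le\frac{N}{(1-uN)^2}=4N .
$$

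Fix $\lambda>0$ and put $m=\lceil\lambda(2N+1)\rceil$. Since $\ln(1+u)\ge1/(2N+1)$, it follows that

$$
\langle\hat n\,\mathbf 1_{\hat n>m}\rangle\le4Ne^{-\lambda}.
$$

The operator $\tilde b=b\,\mathbf 1_{\hat n\le m}$ has $\|\tilde b\|^2\le m\le(2\lambda+1)(N+1)$. Two applications of the Schwarz inequality give

$$
\big|\langle b_1^\dagger b_2\rangle-\langle\tilde b_1^\dagger\tilde b_2\rangle\big|\le4e^{-\lambda/2}\sqrt{N_1N_2}.
$$

Now apply Eq. (19) to $O=\tilde b_1^\dagger\tilde b_2$, return to the full trap, and shrink $\Omega'$. The result is

$$
\limsup_{\xi\to\infty}\ \sup_{b_1,b_2}\mathcal V\le(2\lambda+1)\,\Theta+4e^{-\lambda/2}.
$$

The choice $\lambda=2\ln(1/\Theta)$ gives Eq. (13). If $\Theta=0$, let $\lambda\to\infty$. ∎

## VI. Conclusion

We have analyzed the LDA for the trapped two dimensional Bose-Hubbard model at any positive temperature. In the thermodynamic limit it gives the characteristic density and the superfluid boundaries of the state diagram exactly. It also gives the Green's function in the normal and Mott regions, with an error $O(\xi^{-1}\ln^3\xi)$.

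Coherence around a ring is instead limited by the resistance of the whole annulus, computed from the local stiffness. The resulting bound contains both the 2D power law and the 1D exponential. It does not weaken as the trap grows, and it becomes stronger as the characteristic density increases.

The ring estimate is an upper bound. We have not proved a matching lower bound or the equality $D=2t\rho_s$. The homogeneous data $\mathcal S$, $P$ and $D$ are inputs, and we do not prove that $\mathcal S$ is nonempty for given parameters. Finally, the results are asymptotic in the trap size, so rings only a few sites wide still require simulation.

## References

[1] S. Wessel, F. Alet, M. Troyer, and G. G. Batrouni, Phys. Rev. A **70**, 053615 (2004).

[2] M. Rigol, G. G. Batrouni, V. G. Rousseau, and R. T. Scalettar, Phys. Rev. A **79**, 053605 (2009).

[3] K. W. Mahmud, E. N. Duchon, Y. Kato, N. Kawashima, R. T. Scalettar, and N. Trivedi, Phys. Rev. B **84**, 054302 (2011); arXiv:1101.5726.

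[4] G. Ceccarelli and C. Torrero, arXiv:1203.2030; G. Ceccarelli, J. Nespolo, A. Pelissetto, and E. Vicari, Phys. Rev. B **88**, 024517 (2013).

[5] M. Gupta, H. R. Krishnamurthy, and J. K. Freericks, arXiv:1308.4112.

[6] D. S. Petrov, G. V. Shlyapnikov, and J. T. M. Walraven, Phys. Rev. Lett. **87**, 050404 (2001); L. Mathey, A. Ramanathan, K. C. Wright, S. R. Muniz, W. D. Phillips, and C. W. Clark, arXiv:1007.0281.

[7] X.-H. Tong, T. Kuwahara, and Z. Gong, arXiv:2411.10759.

[8] P. Stachura, W. Pusz, and J. Wojtkiewicz, arXiv:1908.09188.

[9] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).

[10] T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992).

[11] M. Gagnebin and Y. Velenik, arXiv:1309.2432.

[12] L. Heeney, M. Lis, K. Ryan, and D. Ueltschi, *Geometric correlation inequalities for the quantum XY and dimer models*, arXiv:2612.37706.

[13] B. Simon, Commun. Math. Phys. **77**, 111 (1980); E. H. Lieb, *ibid.* **77**, 127 (1980).

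[14] C. M. Newman, Z. Wahrscheinlichkeitstheorie verw. Gebiete **33**, 75 (1975).

[15] B. Simon and R. B. Griffiths, Commun. Math. Phys. **33**, 145 (1973).

[16] T.-L. Ho and Q. Zhou, Nature Phys. **6**, 131 (2010).

[17] A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970); H. Spohn, *Large Scale Dynamics of Interacting Particles* (Springer, Berlin, 1991).

[18] D. J. Scalapino, S. R. White, and S. C. Zhang, Phys. Rev. B **47**, 7995 (1993).
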